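\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[inner=3cm,outer=3cm,bottom=3.5cm]{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\nn}{\mathfrak{N}}
\newcommand{\SSS}{\widetilde{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
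\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Degree and birationality via rings of multipliers]
{Degree and birationality of rational maps via rings of multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bus\'e, Cid-Ruiz and D'Andrea proved that the saturated special fiber ring splits a generically finite multi-graded rational map into a birational map and a finite morphism, and that its multiplicity is the degree of the map times the degree of the image.
We give a short proof of this theorem, in its full generality, from linear algebra and the Hilbert basis theorem.
It rests on a description of the saturated special fiber ring as the ring of multipliers of the large powers of one module.
A similar argument recovers their Jacobian dual criterion.
\end{abstract}

\maketitle

\section{Introduction}

The degree of a rational map is the degree of an extension of function fields, and a recurring problem in commutative algebra is to read it off from the base ideal $I$ of the map (see e.g.~\cite{SUV,DHS,KPU,CHS}).
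For this purpose, Bus\'e, Cid-Ruiz and D'Andrea \cite{BCD} enlarged the homogeneous coordinate ring $S$ of the image to the \textit{saturated special fiber ring} $\SSS$, which is built from the saturations of the powers of $I$.
Their main theorem \cite[Theorem 2.4]{BCD} says that a generically finite rational map factors through $\Proj(\SSS)$ as a birational map followed by a finite morphism, and that its degree is $e(\SSS)/e(S)$.
The construction was later carried over to Noetherian domains of coefficients \cite{CS} and to multi-projective targets \cite{CCM}; the multiplicity formula of \cite{CCM} is deduced from the original theorem.

\medskip

The proof in \cite{BCD} passes through a second ring, formed by the global sections of an affine version of the blow-up along $I$.
That ring is shown to be finite over $S$ by a free resolution of the Rees algebra and a spectral sequence.
It is compared with $\SSS$ by a vanishing theorem for local cohomology, and its function field is found by flat base change of a \v{C}ech complex to the generic fiber.
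One can abridge these steps by quoting the coherence of direct images and Stein factorization, but those theorems then carry the weight of the argument.
We are not aware of an earlier proof along different lines.

\medskip

The proof given here (see Theorem \ref{thm_main}) uses none of these tools and no result of \cite{BCD}.
Let $M$ be the $S$-module spanned by all the forms having the same multi-degree as the generators of $I$.
Then $\SSS$ consists of the elements $w$ of the corresponding Veronese ring such that $wM^c\subset M^c$ for some $c$ (see Lemma \ref{lem_multipliers}).
The whole theorem follows from two inclusions
$$
gM\subset \SSS \qquad\text{and}\qquad f^c\SSS\subset M^c,
$$
for a suitable $c$ and nonzero $f,g\in S$ (see Propositions \ref{prop_birational} and \ref{prop_finite}).
The first holds because an ascending chain of subspaces of a finite-dimensional vector space is stationary, and the second because one ideal is finitely generated.
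In Section \ref{sec_jacobian}, which is not needed for the main theorem, we note that linear algebra of the same kind gives the multi-graded Jacobian dual criterion \cite[Theorem 4.4]{BCD}.

\medskip

The devices we use are classical, and our contribution is the observation that they suffice.
Rings of multipliers of the powers of a module were studied by Dade, Taussky and Zassenhaus \cite{DTZ} and by Lipman \cite{Lipman}; see \cite{vG} for recent work.
The chain of vector spaces in Proposition \ref{prop_birational} is formed by the graded pieces of the coordinate ring of the generic fiber, whose multiplicity is known to be the degree of the map (see \cite[Theorem 5.3]{KPU} and, closest to our use, \cite[Lemma 2.1 and proof of Theorem 3.3]{CHS}).
Proposition \ref{prop_finite} is proved by the familiar cancellation of a non-zerodivisor in large degrees, in the spirit of \cite{RR}.
Finally, \cite[\S 3.3]{BCD} already contains a direct argument that the elements of $\SSS$ are integral over $S$, given there for maps from a product of projective spaces to a projective space.

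\section{The degree of a rational map and the ring of multipliers}

This section contains the statement and the complete proof of the main theorem.

\subsection{Preliminaries}

Let $\kk$ be any field.
For $i=1,\ldots,m$, let $X_i\subset\PP^{r_i}$ be an integral projective variety over $\kk$ with homogeneous coordinate ring $A_i$.
Suppose that $X=X_1\times_\kk\cdots\times_\kk X_m$ is integral, and call its dimension $\delta$.
The $\mathbb{Z}^m$-graded ring $R=A_1\otimes_\kk\cdots\otimes_\kk A_m$ is then a domain: inverting a nonzero linear form of each $A_i$ embeds it in a Laurent polynomial ring over the coordinate ring of an affine open subset of $X$.
Its irrelevant ideal $\nn$ is generated by $R_{(1,\ldots,1)}$, and we write $J^{\sat}=(J:\nn^\infty)$ for an ideal $J\subset R$.

\begin{notation}\label{notation}
Let $\FF:X\dashrightarrow Y\subset\PP^s$ be a dominant rational map given by forms $f_0,\ldots,f_s\in R_\dd$, where $\dd=(d_1,\ldots,d_m)$ has positive entries, and let $I=(f_0,\ldots,f_s)\subset R$.
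Consider the standard graded domains
$$
S=\kk[f_0,\ldots,f_s]\;\subset\; T=\bigoplus_{n\ge0}T_n,\qquad T_n=R_{n\cdot\dd}.
$$
Thus $Y=\Proj(S)$, and $X\cong\Proj(T)$ by the Segre--Veronese embedding.
We put $Q=\Quot(S)$ and fix a nonzero element $f\in S_1$.
\end{notation}

The positivity of $\dd$ is implicit in \cite[Theorem 2.4]{BCD}: it is the hypothesis under which the isomorphism $X\cong\Proj(T)$ in that statement is obtained.

The degree of $\FF$ is $\deg(\FF)=[K(X):K(Y)]$.
It is finite when $\dim(Y)=\delta$, and it equals $1$ exactly when $\FF$ is birational.
For a graded ring $C$ with $S\subset C\subset T$, the function field of $\Proj(C)$ is the field $C_{(0)}$ of homogeneous fractions of degree zero.
We have $\Quot(C)=C_{(0)}(f)$, and $f$ is transcendental over $T_{(0)}$ because its powers have distinct degrees.
Hence, for graded rings $S\subset C\subset D\subset T$, we get the usual formula (cf.~\cite[Remark 2.10]{KPU})
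\begin{equation}\label{eq_degree}
\deg\big(\Proj(D)\dashrightarrow\Proj(C)\big)=[D_{(0)}:C_{(0)}]=[\Quot(D):\Quot(C)].
\end{equation}
The multiplicity of a finitely generated graded $S$-module $N$ of dimension $\delta+1$ is
$$
e(N)=\delta!\,\lim_{n\to\infty}\frac{\dim_\kk(N_n)}{n^\delta}.
$$

\subsection{The saturated special fiber ring as a ring of multipliers}

\begin{definition}[{\cite[Definition 2.3]{BCD}}]
The graded ring
$$
\SSS=\bigoplus_{n\ge0}\left[(I^n)^{\sat}\right]_{n\cdot\dd},
$$
which lies between $S$ and $T$, is called the \textit{saturated special fiber ring} of $I$.
\end{definition}

\begin{theorem}[{Bus\'e--Cid-Ruiz--D'Andrea \cite[Theorem 2.4]{BCD}}]\label{thm_main}
Suppose that $\dim(Y)=\delta$.
The inclusions $S\subset\SSS\subset T$ induce a commutative diagram
$$
\begin{tikzcd}[column sep=large]
X \arrow[d,"\cong"'] \arrow[drr,dashed,"\FF"] & & \\
\Proj(T) \arrow[rr,dashed,"\FF'"'] \arrow[dr,dashed,"\GG"'] & & Y \\
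& \Proj(\SSS) \arrow[ur,"\HH"'] &
\end{tikzcd}
$$
with the following properties.
\begin{enumerate}[(i)]
\item $\HH$ is a finite morphism, and $\deg(\HH)=\deg(\FF)$.
\item $\GG$ is birational.
\item $e(\SSS)=\deg(\FF)\cdot e(S)$.
\item If $S$ is integrally closed, then the birationality of $\FF$ is equivalent to $\SSS=S$.
\end{enumerate}
\end{theorem}

The proof takes one lemma and two propositions.
Let
$$
M=S\cdot T_1\subset T
$$
be the $S$-submodule generated by $T_1$; note that $f\in M$.
Its powers, formed inside $T$, are the finitely generated graded $S$-modules $M^c=S\cdot T_c$, with $M^0=S$.
An inclusion $wM^c\subset M^c$ persists for all larger exponents, as one sees on multiplying it by $M$.

\begin{lemma}\label{lem_multipliers}
We have $\SSS=\{w\in T\mid wM^c\subset M^c \text{ for some } c\ge0\}$.
\end{lemma}

\begin{proof}
Both sides are graded, so it is enough to consider $w\in T_n$.
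Since $\nn^{c\cdot\max_i d_i}\subset T_cR\subset\nn^c$, we have $w\in(I^n)^{\sat}$ if and only if $wT_c\subset I^n$ for some $c$.
Now
$$
[I^n]_{(n+c)\cdot\dd}=S_nT_c=[M^c]_{n+c},
$$
so $wT_c\subset I^n$ is equivalent to $wT_c\subset M^c$, and hence to $wM^c\subset M^c$.
\end{proof}

We first bound $\SSS$ from below.

\begin{proposition}\label{prop_birational}
If $\dim(Y)=\delta$, then $gM\subset\SSS$ for some nonzero $g\in S$.
In particular, $\Quot(\SSS)=\Quot(T)$.
\end{proposition}

\begin{proof}
By \eqref{eq_degree}, $\Quot(T)$ is a finite-dimensional vector space over $Q$.
Its subspaces $QM^c$ form an ascending chain, because $QM^c=QfM^c\subset QM^{c+1}$.
So $QM^{c+1}=QM^c$ for some $c$.
Clearing denominators for a finite set of generators of $M^{c+1}$, we find a nonzero $g\in S$ with
$$
(gM)\,M^c=gM^{c+1}\subset M^c.
$$
Lemma \ref{lem_multipliers} gives $gM\subset\SSS$.
Therefore $\Quot(\SSS)$ contains $T_1$, which generates $T$.
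\end{proof}

Next we bound $\SSS$ from above.

\begin{proposition}\label{prop_finite}
We have $f^c\SSS\subset M^c$ for some $c\ge 0$.
In particular, $\SSS$ is a finitely generated $S$-module.
\end{proposition}

\begin{proof}
Let $u$ be a variable, and grade the ring
$$
B=S[Mu]=\bigoplus_{j\ge0}M^ju^j\subset T[u]
$$
by the powers of $u$.
It is Noetherian by the Hilbert basis theorem.
Put $z=fu\in B_1$ and $J=(zB:_B B_+^{\infty})$.
The graded $B$-module $J/zB$ is finitely generated, and so it is killed by a single power of $B_+$.
As $B_+^k=\bigoplus_{j\ge k}B_j$ for every $k$, this module vanishes in large degrees.
Thus there is $c\ge0$ such that
\begin{equation}\label{eq_cancel}
J_j\subset zB\qquad\text{for all } j>c.
\end{equation}

Let $w\in\SSS$.
By Lemma \ref{lem_multipliers} we have $wB_+^k\subset B$ for some $k$, and in particular $z^kw\in B$.
Let $j\ge0$ be the least integer with $z^jw\in B$, and suppose that $j>c$.
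Then
$$
(z^jw)\,B_+^k\subset z^jB\subset zB,
$$
so $z^jw\in J_j$, and $z^jw\in zB$ by \eqref{eq_cancel}.
Cancelling $z$ in the domain $T[u]$ gives $z^{j-1}w\in B$, against the choice of $j$.
Hence $j\le c$ and $z^cw\in B$, which means that $f^cw\in M^c$.

Since $c$ does not depend on $w$, multiplication by $f^c$ embeds $\SSS$ in the Noetherian $S$-module $M^c$.
\end{proof}

What remains is to translate these two facts into the language of the theorem.

\begin{proof}[Proof of Theorem \ref{thm_main}]
The map $\FF'$ induced by $S\subset T$ is $(f_0:\cdots:f_s)$, so it corresponds to $\FF$ under $X\cong\Proj(T)$.
It equals $\HH\circ\GG$ because the inclusion $S\subset T$ factors through $\SSS$.

$(i)$ and $(ii)$
By Proposition \ref{prop_finite}, the ring $\SSS/S_+\SSS$ vanishes in large degrees.
So the open sets $D_+(f_i)$ cover $\Proj(\SSS)$, and $\HH$ is defined everywhere.
Over $D_+(f_i)\subset Y$ it is given by the ring extension $S_{(f_i)}\subset\SSS_{(f_i)}$, which is finite: as $w$ runs over homogeneous generators of the $S$-module $\SSS$, the fractions $w/f_i^{\deg(w)}$ generate it as a module.
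Thus $\HH$ is a finite morphism.
From Proposition \ref{prop_birational} and \eqref{eq_degree} we obtain
$$
\deg(\GG)=[\Quot(T):\Quot(\SSS)]=1\qquad\text{and}\qquad\deg(\HH)=[\Quot(T):Q]=\deg(\FF).
$$

$(iii)$
Put $r=\deg(\FF)$.
The domain $Q\SSS$ is finite-dimensional over $Q$, so it is the field $\Quot(\SSS)=\Quot(T)$, and $\SSS$ has rank $r$ over $S$.
We conclude by the standard comparison with a free module.
Choose homogeneous elements $w_1,\ldots,w_r\in\SSS$ forming a $Q$-basis of $Q\SSS$, and let $E=Sw_1\oplus\cdots\oplus Sw_r$.
Then $\SSS/E$ is a finitely generated graded torsion module, so $h\SSS\subset E\subset\SSS$ for some nonzero homogeneous $h\in S$.
It follows that
$$
\dim_\kk(E_n)\le\dim_\kk(\SSS_n)\le\dim_\kk(E_{n+\deg(h)}),
$$
and both outer terms are asymptotic to $r\cdot e(S)\,n^\delta/\delta!$.

$(iv)$
If $\SSS=S$, then $\deg(\FF)=\deg(\HH)=1$.
Conversely, if $\deg(\FF)=1$, then $\SSS\subset\Quot(T)=Q$.
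Since $\SSS$ is finite over $S$ and $S$ is integrally closed, we get $\SSS=S$.
\end{proof}

\begin{remark}
If one is willing to quote Noether's finiteness theorem, there is an even quicker way to see that $\SSS$ is finite over $S$.
That theorem says that the integral closure of a finitely generated $\kk$-domain in a finite extension of its field of fractions is a finitely generated module \cite[Theorem I.3.9A]{Hartshorne}.
By Lemma \ref{lem_multipliers} and the determinant trick, $\SSS$ is contained in the integral closure of $S$ in $\Quot(T)$, and the theorem applies when $\dim(Y)=\delta$.
This is the method of \cite[proof of Theorem II.5.19]{Hartshorne}.
Proposition \ref{prop_finite} needs neither Noether's theorem nor the hypothesis on $\dim(Y)$.
\end{remark}

\section{The Jacobian dual criterion by linear algebra}\label{sec_jacobian}

Proposition \ref{prop_birational} came from taking $Q$-spans of graded pieces of $R$.
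In this section we do the same with the linear forms of each factor.
This gives the multi-graded Jacobian dual criterion, whose single-graded case is \cite[Theorem 2.18]{DHS}.
For the relation between the Jacobian dual rank and the generic fiber in the single-graded case, compare \cite[Section 4]{CHS}.
We keep Notation \ref{notation}, with no assumption on $\dim(Y)$.

\begin{notation}
Let $\xx_i=(x_{i,0},\ldots,x_{i,r_i})$ and $\yy=(y_0,\ldots,y_s)$ be the coordinates of $\PP^{r_i}$ and $\PP^s$.
The equations of the Rees algebra of $I$ form the kernel of the map $\kk[\xx_1,\ldots,\xx_m,\yy]\to R[t]$ with $y_j\mapsto f_jt$.
The equations of the shape $\sum_a p_a(\yy)\,x_{i,a}$ form a graded $\kk[\yy]$-module.
The \textit{$i$-th Jacobian dual matrix} $\psi_i$ has as its rows the coefficient vectors $(p_0,\ldots,p_{r_i})$ of a minimal set of homogeneous generators of this module.
We read its entries in $S$ via $y_j\mapsto f_j$, and we let $\psi$ be the block diagonal matrix with blocks $\psi_1,\ldots,\psi_m$.
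\end{notation}

\begin{theorem}[{\cite[Theorem 4.4]{BCD}}]
The following are equivalent.
\begin{enumerate}[(i)]
\item $\FF$ is birational.
\item $\rank_S(\psi_i)=r_i$ for all $i$.
\item $\rank_S(\psi)=r_1+\cdots+r_m$.
\end{enumerate}
In that case, the signed maximal minors of any $r_i\times(r_i+1)$ submatrix of $\psi_i$ of rank $r_i$ define the component $Y\dashrightarrow X_i$ of $\FF^{-1}$.
\end{theorem}

\begin{proof}
The $S$-linear relations among $x_{i,0},\ldots,x_{i,r_i}$ in $R$ form a graded submodule of $S^{r_i+1}$, and by definition the rows of $\psi_i$ generate it.
If $V_i\neq0$ denotes the $Q$-span of these elements in $\Quot(R)$, then
$$
\rank_S(\psi_i)=r_i+1-\dim_Q(V_i)\le r_i.
$$
This shows that $(ii)$ and $(iii)$ are equivalent, and that they hold exactly when all the ratios $x_{i,a}/x_{i,b}$, with $x_{i,b}\ne0$ in $R$, belong to $Q$.
These ratios generate the field $K(X)$ over $\kk$.
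Moreover $K(X)\cap Q=K(Y)$, because $Q=K(Y)(f)$ and $f$ is transcendental over $K(X)$.
So the condition on the ratios says that $K(X)=K(Y)$, which is $(i)$.

Finally, an $r_i\times(r_i+1)$ submatrix of $\psi_i$ of rank $r_i$ has a one-dimensional kernel over $\Quot(R)$.
This kernel contains both $\xx_i$ and the nonzero vector of signed maximal minors, whose entries are forms of a common degree in $S$.
The two vectors are therefore proportional, which is the last assertion.
\end{proof}

\end{document}
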